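\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remarknn}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\g}{\mathfrak g}
\newcommand{\sm}{\mathsf m}
\newcommand{\sff}{\mathsf f}
\newcommand{\p}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ImD}{\operatorname{Im}D}
\allowdisplaybreaks

\title[Non-evolutionary equations of third order]{The symmetry approach to non-evolutionary equations: the complete list in order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

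\begin{document}

\begin{abstract}
We find all formally integrable third order equations $u_{tt}=F(x,t,u,u_x,u_{xx},u_{xxx},u_t,u_{xt})$. Up to contact transformations, the nonlinear ones fall into seven types. Three types contain an arbitrary solution of the KP or KdV equation, and all seven are linearized by the KP Lax pair. A conjecture of Hern\'andez Heredero and Sokolov on formal recursion operators is proved for all odd orders and disproved for all even orders $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry approach has produced complete lists for many classes of integrable evolution equations (see \cite{MSS,SS}). Its extension to equations of order $(n,m)$,
\begin{equation}\label{gen}
u_{tt}=F(x,t,u,u_1,\dots,u_n,u_t,u_{1t},\dots,u_{mt}),\qquad u_i=\frac{\p^iu}{\p x^i},
\end{equation}
was begun by R.~Hern\'andez Heredero, A.~Shabat and V.~Sokolov \cite{HSS} and continued in \cite{CH,HS}. Homogeneous polynomial equations were studied by a symbolic method in \cite{MNW,NW}. We always assume that $n\ge3$, $2m<n$ and $\p F/\p u_n\ne0$.

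Let $D$ and $D_t$ be the total derivatives. The linearization operator of \eqref{gen} is
\[
\LL=D_t^2-\sum_{i=0}^n\uu_iD^i-\sum_{j=0}^m\vv_jD^jD_t,\qquad
\uu_i=\frac{\p F}{\p u_i},\quad \vv_j=\frac{\p F}{\p u_{jt}}.
\]

\begin{definition}\label{def1}
Let $R_0,R_1$ be pseudo-differential series in $D$. The operator $\R=R_0+R_1D_t$ is a \emph{formal recursion operator} if $\LL\R=\bar\R\LL$ for some $\bar\R$ of the same form. Its \emph{weight} is $\max(2\ord R_0,\,2\ord R_1+n)$. An equation with odd $n$ is \emph{formally integrable} if it has a nonzero formal recursion operator of nonzero weight.
\end{definition}

This asks for less than the definition in \cite{HS}, where a full set of integration constants is required. An autonomous equation with symmetries of arbitrarily high order has a non-constant formal recursion operator \cite[Proposition 3]{CH}. For odd $n$ it is then formally integrable by Theorem \ref{odd} below.

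The following classification is known in order $(3,1)$.

\begin{theorem}[\cite{HSS}]\label{hss}
Up to point transformations, the nonlinear integrable equations $u_{tt}=u_3+f(u,u_1,u_2,u_t,u_{1t})$ are
\begin{align}
u_{tt}&=u_3+(3u_1+k)u_{1t}+(u_t-3u_1^2-2ku_1+6\wp)u_2\nonumber\\
&\qquad-2\wp'u_t+6\wp'u_1^2+(\wp''+k\wp')u_1,\label{h1}\\
u_{tt}&=u_3+\Big(\frac{3u_t}{u_1}+\frac32Y\Big)u_{1t}-\frac{u_2^2}{u_1}
-\Big(\frac{2u_t^2}{u_1^2}+\frac{3Yu_t}{2u_1}\Big)u_2+Y'\Big(u_1u_t+\frac32Yu_1^2\Big),\label{h2}
\end{align}
where $\wp'(u)^2=8\wp^3+k^2\wp^2+k_1\wp+k_0$ and $Y''(u)=0$.
\end{theorem}

For a general autonomous right-hand side of order $(3,1)$ the paper \cite{HS} gives the first integrability conditions, but no list. We solve the classification problem for the whole class
\begin{equation}\label{eq}
u_{tt}=F(x,t,u,u_1,u_2,u_3,u_t,u_{1t}),\qquad \frac{\p F}{\p u_3}\neq0 .
\end{equation}
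The dependence of $F$ on $u_3$, $x$ and $t$ is arbitrary.

\subsection{The list of integrable equations}
We write the KP equation for functions $U(q,y,t)$, $V(q,y,t)$ as
\begin{equation}\label{KP}
V_q=\tfrac34U_y,\qquad U_t=\tfrac14U_{qqq}+\tfrac32UU_q+V_y .
\end{equation}
The equations of the list are labelled by their \emph{type}. This is a subset of $\{0,1,2\}$, read off from the first three canonical densities (Definition \ref{type}).

\begin{theorem}\label{main}
Equation \eqref{eq} is formally integrable iff, locally and up to a contact transformation with $\bar t=T(t)$, it is linear $($type $\varnothing)$ or belongs to the following list.

\smallskip\noindent
{\rm 1)} Type $\{2\}$:
\begin{equation}\label{E1}
D_t\big(u_t+u_1^2+\tfrac12U\big)=D\big(u_2-u_1u_t-u_1^3-\tfrac32Uu_1-\tfrac14U_q-V\big),
\end{equation}
where $(U,V)$ is any solution of \eqref{KP}, evaluated at $q=u$, $y=x$.

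\smallskip\noindent
{\rm 2)} Types $\{1\}$ and $\{1,2\}$, with $\kappa=0$ and $\kappa=1$ respectively:
\begin{equation}\label{E2}
D_t\Big(\frac{u_t}{u_1}-\kappa u\Big)=D\Big(\frac{u_2}{u_1}+\frac{u_t^2}{u_1^2}-3\kappa\frac{uu_t}{u_1}+3\kappa^2u^2\Big).
\end{equation}
{\rm 3)} The four types containing $0$:
\begin{equation}\label{E3}
D_t\Big(\frac{a\sm}{\sff}\Big)=D\Big(\frac{a\,(D\sff+e_{u_1}\sm)}{\sff}+\frac{\sff}{a^2\sm}+s\Big),\qquad \sm=u_2+b,\quad \sff=u_t-e,
\end{equation}
with $a,b,e,s$ taken from the table
{\small\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\text{type}&a&b&e&s\\ \hline
\{0\}&1&Uu&\frac12Uu_1-\frac14U_xu&0\\
\{0,2\}&1&2uu_1+U_x&(u_1+u^2+\frac32U)u_1+\frac12U_xu-\frac14U_{xx}&u\\
\{0,1\}&u&(gu_1-g'u)/u^2&(u_1-g/u)(g'u-gu_1)&2g/u-2u_1\\
\{0,1,2\}&u&2&0&-2u_1-3x
\end{array}
\]}%
Here $U(x,t)$ is any solution of the KdV equation $U_t=\frac14U_{xxx}+\frac32UU_x$, and $g=g(x)$ satisfies $g''=0$.

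\smallskip\noindent
Equations of different types are not equivalent.
\end{theorem}

\begin{example}
Equation \eqref{E2} is \eqref{h2} with $Y=-2\kappa u$. Equation \eqref{h1} with $k=0$ becomes, after $u\to-u$, the case of \eqref{E1} in which $U$ depends on $q$ only and $V=0$. No equation \eqref{E3} is equivalent to an equation with $\p F/\p u_3=1$, since the type of the latter does not contain $0$.
\end{example}

\begin{example}
For type $\{0\}$ with $U=0$ the Legendre transformation $\bar x=u_1$, $\bar u=u-xu_1$ leads to the polynomial equation
\[
u_{tt}=u_t^2\,(u_tu_{xx})_x .
\]
\end{example}

Section \ref{s2} deals with the integrability conditions and settles the conjecture of \cite[Section 4.3]{HS}. In Section \ref{s3} we linearize the equations of the list and confirm their integrability. Completeness is proved in Section \ref{s4}. We do not discuss equivalences between equations of the same type.

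Several ideas are borrowed. Canonical densities are generated by a Riccati equation as in \cite{CLL,Mesh}; our series $P,Q$ correspond to the expansions in \cite[Theorem 2]{HSS}. Equations \eqref{h1}, \eqref{h2} were linearized in \cite{HSS} by means of potentials and a third independent variable, and the first formulas of this kind are attributed there to V.~Adler. Quotients by symmetry groups are used as in \cite{SvS}. The analysis of resonances in Subsection \ref{s41} is in the spirit of \cite{ZS,MN}, and the Lax pair is extracted from a space of series in the way familiar from \cite{SW}.

\subsection{Conventions}
All considerations are local and complex analytic. Each function depends on finitely many of the variables $x,t,u_i,u_{it}$. All coefficients of a series are analytic on a common product of discs, which we shrink when necessary. The field of fractions of these functions is denoted by $\F$. In the \emph{autonomous} setting $x$ and $t$ are excluded from $\F$, so that $\operatorname{Ker}D=\C$. When $x,t$ are allowed, a function belongs to $\ImD$ iff its variational derivatives with respect to $u$ and $u_t$ vanish \cite{Olv}. A conservation law $D_t\rho=D\sigma$ is \emph{trivial} if $\rho\in\ImD$. The \emph{degree} of a series in $z^{-1}$ is its highest power of $z$; exponential factors are ignored.

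\section{Formal recursion operators}\label{s2}

\subsection{Formal solutions of the linearized equation}
Let $n$ be odd and put $\rho_0=\uu_n^{-1/n}$. We identify the set $M$ of operators $R_0+R_1D_t$ with the quotient of $\F((D^{-1}))[D_t]$ by the left ideal generated by $\LL$. Then $\R$ is a formal recursion operator iff $\LL\R=0$ in $M$. Each integer is the weight of exactly one of the monomials $D^i$, $D^iD_t$. Leading terms multiply as powers of a single symbol $\zeta$, with $D\sim\rho_0\zeta^2$ and $D_t\sim\zeta^n$.

\begin{proposition}\label{wkb}
An equation \eqref{gen} with odd $n$ is formally integrable iff there are series $P=\nu^2\rho_0z^2+\cdots$ and $Q=\nu^nz^n+\cdots$ in $\F((z^{-1}))$, $\nu\ne0$, such that
\begin{equation}\label{ric}
D_tP=DQ,\qquad D_tQ+Q^2=\sum_i\uu_i(D+P)^i(1)+\sum_j\vv_j(D+P)^j(Q).
\end{equation}
\end{proposition}

Relations \eqref{ric} say that a symbol $\psi$ with $D\psi=P\psi$, $D_t\psi=Q\psi$ is consistently defined and satisfies $\LL\psi=0$. We call it a \emph{formal solution}.

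\begin{proof}
If $\psi$ exists, then $\R\mapsto\R\psi$ is a bijection $M\to\F((z^{-1}))\psi$. It commutes with $D,D_t$ and takes weight to degree. The preimage of $z\psi$ is a formal recursion operator of weight 1.

Conversely, right multiplication by a formal recursion operator with leading term $c\zeta^k$, $k\ne0$, is a bijection $\Lambda:M\to M$ commuting with $\F$, $D$ and $D_t$. Passing to the inverse if necessary, we take $k>0$. Put $\nu=c^{-1/k}$. Elements $m_0=1,m_1,\dots,m_{k-1}$ with leading terms $(\zeta/\nu)^i$ form a basis of $M$ over $\F((\Lambda^{-1}))$. Adjoin $z$ with $z^k=\Lambda$. In the basis $z^{-i}m_i$ the actions of $D$ and $D_t$ are connections with matrices
\[
z^2\big(\nu^2\rho_0E^2+O(z^{-1})\big),\qquad z^n\big(\nu^nE^n+O(z^{-1})\big),
\]
where $E$ is the cyclic shift. Since $n$ is odd, the leading matrix of $\nabla=D_t+\mu z^{n-2}D$ has distinct eigenvalues for a generic constant $\mu$. The differential part of $\nabla$ has degree at most $n-2$. Hence, after $E$ is diagonalized, the off-diagonal terms of $\nabla$ can be removed order by order by a gauge transformation $1+O(z^{-1})$, and each step is algebraic.

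Let $B_i$ be the resulting diagonal entries of $\nabla$. Since $[\nabla,D]=0$, an off-diagonal entry $A_{ij}$ of the matrix of $D$ satisfies $(D_t+\mu z^{n-2}D)A_{ij}+(B_i-B_j)A_{ij}=0$. As $\deg(B_i-B_j)=n$, this gives $A_{ij}=0$. So both connections are diagonal. The component of $m_0$ corresponding to the eigenvalue 1 of $E$ is nonzero and is annihilated by $\LL$. It is the required $\psi$.
\end{proof}

\subsection{Integrability conditions}
By \eqref{ric}, the coefficients of $z^n,\dots,z^3$ in $Q$ belong to $\operatorname{Ker}D$. A change of the parameter $z$ in the autonomous setting, or a change of $t$ for equations \eqref{eq}, gives
\begin{equation}\label{norm}
P=\sum_{k\ge0}\rho_kz^{2-k},\qquad Q=z^n+\sum_{k\ge0}\sigma_kz^{2-k}.
\end{equation}
The coefficient of $z^{2n-k}$ in the second relation \eqref{ric} expresses $\rho_k$ through the $\rho_j,\sigma_j$ with $j<k$. Thus formal integrability amounts to the \emph{canonical conservation laws} $D_t\rho_k=D\sigma_k$, $k\ge0$. For equations \eqref{eq} the recursion reads
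\begin{multline*}
\uu_3\sum_{i+j+l=k}\rho_i\rho_j\rho_l=\sum_{i+j=k-2}\big(\sigma_i\sigma_j-3\uu_3\rho_iD\rho_j-\uu_2\rho_i\rho_j-\vv_1\rho_i\sigma_j\big)\\
+(D_t-\vv_1D-\vv_0)\sigma_{k-4}-(\uu_3D^2+\uu_2D+\uu_1)\rho_{k-4}-\uu_0\delta_{k,6},
\end{multline*}
where $\sigma_{-1}=1$ and all other terms with negative indices vanish. In particular,
\begin{equation}\label{first}
3\rho_1=2\rho_0\sigma_0-\vv_1\rho_0^2,\qquad
3\rho_2=2\rho_0\sigma_1+\rho_1\sigma_0-\rho_0\sigma_0^2-\frac{\uu_2}{\uu_3}-3D\log\rho_0 .
\end{equation}

\begin{definition}\label{type}
The \emph{type} of a formally integrable equation \eqref{eq} is the set of $k\in\{0,1,2\}$ such that $\rho_k$ is not, modulo $\ImD$, a linear combination of the $\rho_j$ with $j<k$.
\end{definition}

It makes no difference whether the coefficients are constants or functions of $t$: apply $D_t$ to a shortest relation.

\begin{lemma}\label{inv}
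The type does not depend on the choice of $\psi$. Formal integrability and the type are preserved by contact transformations with $\bar t=T(t)$.
\end{lemma}

\begin{proof}
A contact transformation multiplies $\omega=du-u_1dx-u_tdt$ by a function $f$, and then $f\psi$ is a formal solution of the new equation. The form $P\,dx+Q\,dt$ changes by a trivial conservation law. It remains to compare \eqref{norm} with another pair
\[
\hat P=\nu^2\rho_0z^2+\nu\hat\rho_1z+\hat\rho_2+\cdots,\qquad \hat Q=\nu^3z^3+\nu^2\hat\sigma_0z^2+\nu\hat\sigma_1z+\cdots,\qquad\nu=\nu(t).
\]
Formulas \eqref{first} hold with hats. Let $\mu=\nu'/\nu$ and let $y,q$ be potentials of the first two canonical laws. We find successively
\begin{gather*}
\hat\sigma_0=\sigma_0+C,\qquad \hat\rho_1=\rho_1+\tfrac23C\rho_0,\qquad \hat\sigma_1=\sigma_1+\tfrac23C\sigma_0+C_1,\\
3\hat\rho_2=3\rho_2+C\rho_1+(2C_1-\tfrac13C^2)\rho_0,
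\end{gather*}
where $C=2\mu y+c(t)$ and $C_1=\mu q+p(y,t)$ belong to $\F$, and $p$ is polynomial in $y$. If $\rho_0\notin\ImD$, then $C$ and $C_1$ must be functions of $t$. Otherwise $y,\mu q\in\F$, and we use $\mu(y\rho_1+q\rho_0)=D(\mu qy)$. In both cases $\rho_0,\rho_1,\rho_2$ undergo, modulo $\ImD$, a unitriangular transformation with entries depending on $t$.
\end{proof}

\subsection{Dependence on the integration constants}
This subsection is in the autonomous setting. It was conjectured in \cite[Section 4.3]{HS} that for $2m<n$ the obstructions met in computing a formal recursion operator depend neither on its order nor on the integration constants. The role of parity in the structure of the algebra of these operators was noticed in \cite{CH}.

\begin{theorem}\label{odd}
Let $n$ be odd. If \eqref{gen} has one non-constant formal recursion operator, then it is formally integrable, and its formal recursion operators form a field isomorphic to $\C((z^{-1}))$. Every solution of the first $p$ determining equations, of any order and with any integration constants, agrees in its first $p$ terms with a formal recursion operator. For every even $n\ge4$ the conjecture is false.
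\end{theorem}

\begin{proof}
Suppose $\R=c+\cdots$ has weight 0. The term of weight $2n-2$ in $\LL\R$ is $-n\uu_nD(c)D^{n-1}$. So $c\in\C$, and $\R-c$ has nonzero weight. Thus a formal solution \eqref{norm} exists. For $f\in\F$ we have
\[
\LL(f\psi)=\big(-n\rho_0^{-1}D(f)z^{2n-2}+\cdots\big)\psi ,
\]
and this vanishes for constant $f$. If $\R\psi=\sum_{i\le k}f_iz^i\psi$, the first $p$ determining equations therefore mean that $f_k,\dots,f_{k-p+1}\in\C$. This proves the assertions for odd $n$.

For $n=2l\ge4$ consider the equation
\[
u_{tt}=u_{2l}+2uu_t+D^l(u^2),\qquad\text{that is,}\qquad (D_t+D^l)(u_t-u_l-u^2)=0 .
\]
Here $\LL=\LL_2\LL_1$, where $\LL_2=D_t+D^l$, $\LL_1=D_t-A$ and $A=D^l+2u$. The equation $D_t(T)-TD^l-AT=1$ determines a series $T=-\frac12D^{-l}+\cdots$ without any integration. It means that $\LL_1T=1+T\LL_2$. Hence $\LL\,TD^k\LL_1=(1+\LL_2T)D^k\LL$, and $TD^k\LL_1$ is a formal recursion operator for each $k$.

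On the other hand, there is no formal recursion operator with $\ord R_0=k\ne0$ and $\ord R_1<k-l$. Indeed, put $\Lambda=R_0+R_1A$ and $S=D_t(\Lambda)-[A,\Lambda]$. Reducing $\LL\R=\bar\R\LL$ modulo the left ideal of $\LL_1$, we get $D_t(S)+SA+D^lS=0$, whence $S=0$. So $\Lambda$ is a formal symmetry of $u_t=u_l+u^2$, and so are all powers $\Lambda^{i/k}$ \cite{SS}. Take one of the form $A+fD^j+\cdots$. If $j>1-l$, then $f$ is constant and can be removed by subtracting a multiple of $\Lambda^{j/k}$. At $j=1-l$ we arrive at $lD(f)=2(u_l+u^2)$, which is impossible.
\end{proof}

\section{Integrability of the equations from the list}\label{s3}

\subsection{Linearization}
Equation \eqref{KP} is the compatibility condition of the system
\begin{equation}\label{lax}
\Phi_y=L_2\Phi,\quad\Phi_t=L_3\Phi,\qquad L_2=\p_q^2+U,\quad L_3=\p_q^3+\tfrac32U\p_q+\tfrac34U_q+V .
\end{equation}
Its jet space $J$ has coordinates $q,y,t$ and $\Phi_j=\p_q^j\Phi$. The contact forms are
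\begin{equation}\label{theta}
\theta_j=d\Phi_j-\Phi_{j+1}dq-\p_q^j(L_2\Phi)\,dy-\p_q^j(L_3\Phi)\,dt .
\end{equation}
With each type we associate an abelian algebra $\g$ of point symmetries of \eqref{lax}. Let $\chi_1,\dots,\chi_r$ be its basis. The Wronskian of their characteristics defines a $\g$-invariant hypersurface in $J$,
\[
\Sigma:\qquad\det\big(\theta_j(\chi_l)\big)_{0\le j<r,\ 1\le l\le r}=0 .
\]
The following table gives $\g$, $\Sigma$ and two invariants $x,u$ of $\g$, in terms of an auxiliary function $h$.
{\small\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{type}&U,V&\g&h&\Sigma&(x,u)\\ \hline
\{2\}&\text{KP}&\Phi\p_\Phi&&\Phi=0&(y,q)\\
\{1\}&0&\p_q&\Phi&h_q=0&(y,h)\\
\{1,2\}&0&\p_q,\ \Phi\p_\Phi&\Phi_1/\Phi&h_q=0&(y,h)\\
\{0\}&\text{KdV}&\p_y&\Phi&h_y=0&(q,h)\\
\{0,2\}&\text{KdV}&\p_y,\ \Phi\p_\Phi&\Phi_1/\Phi&h_y=0&(q,h)\\
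\{0,1\}&0&\p_q,\ \p_y+g(\Phi)\p_\Phi&e^{-yg(\Phi)\p_\Phi}\Phi&h_qh_{qy}=h_yh_{qq}&(h,h_q)\\
\{0,1,2\}&0&\p_q,\ \p_y,\ \Phi\p_\Phi&\Phi_1/\Phi&h_qh_{qy}=h_yh_{qq}&(h,h_q)
\end{array}
\end{equation}}%
Here ``KdV'' means $U_y=V=0$. At a generic point of $\Sigma$, the combinations of the three total derivatives that are tangent to $\Sigma$ form a plane. Let $D,D_t$ be its basis dual to $dx,dt$, and put $u_i=D^iu$, $u_{it}=D^iD_tu$.

\begin{proposition}\label{lin}
In each case $u$ satisfies the corresponding equation of Theorem \ref{main}.
\end{proposition}

For instance, the zeros $q=u(y,t)$ of a solution of \eqref{lax} satisfy \eqref{E1}.

\begin{proof}
1) On $\Sigma$ the relations $D\Phi=D_t\Phi=0$ give $\Phi_2=-u_1\Phi_1$ and $\Phi_3=-(u_t+\frac32U)\Phi_1$. Hence
\[
D\Phi_1=\Phi_3+U\Phi_1+u_1\Phi_2=-(u_t+u_1^2+\tfrac12U)\Phi_1 .
\]
Applying $D$ to $\Phi_2=-u_1\Phi_1$, we get $\Phi_4=(-u_2+2u_1u_t+u_1^3+3Uu_1-2U_q)\Phi_1$. Therefore
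\begin{align*}
D_t\Phi_1&=\Phi_4+(u_t+\tfrac32U)\Phi_2+(\tfrac94U_q+V)\Phi_1\\
&=-(u_2-u_1u_t-u_1^3-\tfrac32Uu_1-\tfrac14U_q-V)\Phi_1 .
\end{align*}
Equation \eqref{E1} is $[D,D_t]\log\Phi_1=0$.

2) Here $h_y=h_{qq}+2\kappa hh_q$ and $h_t=(h_{qq}+3\kappa hh_q+\kappa^2h^3)_q$. On $\Sigma$ we have
\[
u_1=h_{qq},\qquad u_t=h_{qqq}+3\kappa uu_1,\qquad u_2=h_{qqqq}+(2\kappa u+Dq)h_{qqq}.
\]
The relations $Dh_q=D_th_q=0$ give
\[
Dq=\kappa u-u_t/u_1,\qquad u_1D_tq=-h_{qqqq}-3\kappa uh_{qqq}-3\kappa^2u^2u_1 .
\]
Equation \eqref{E2} is $[D,D_t]q=0$.

3) For types $\{0\}$ and $\{0,2\}$ put $H=h$. For types $\{0,1\}$ and $\{0,1,2\}$ put $H=h_q$. In all four cases regard $H$ as a function of $x,y,t$. Then
\[
H_y=K:=a^2(H_{xx}+b),\qquad H_t=aK_x+\ell K+e .
\]
Here $a,b,e$ are as in Theorem \ref{main}, with $H,H_x$ in place of $u,u_1$, and $\ell$ equals $0$, $H$, $H_x-g/H$, $H_x+3x$ respectively. For the first two types this follows from $\Phi_t=\Phi_{qy}+\frac12U\Phi_q-\frac14U_q\Phi$. For the last two it follows from $H_y=H^2(h_y/H)_x$ and $H_t=H^2(h_t/H)_x$. In type $\{0,1\}$ one uses $h_y=h_{qq}-g(h)$, $h_t=h_{qqq}$, and in type $\{0,1,2\}$ the equations of part 2) with $\kappa=1$.

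The hypersurface $\Sigma$ is $K=0$. On it $u_1=H_x$, $\sff=aK_x$ and $\sm=K_xDy$, so that $Dy=a\sm/\sff$. Next,
\begin{gather*}
0=DK=K_x+a^2(K_{xx}+b_{u_1}K_x)\,Dy,\\
u_{1t}=aK_{xx}+(a_uu_1+\ell)K_x+(De-e_{u_1}\sm)+K_xD_ty .
\end{gather*}
Eliminating $K_{xx}$, we obtain
\[
D_ty=\frac{a(D\sff+e_{u_1}\sm)}{\sff}+\frac{\sff}{a^2\sm}+s,\qquad s=ab_{u_1}-a_uu_1-\ell .
\]
Equation \eqref{E3} is $[D,D_t]y=0$. The terms with $u_{2t}$ cancel in it, and it has the form \eqref{eq} with $\uu_3=(\sff/a\sm)^3$.
\end{proof}

\subsection{Formal integrability}\label{s32}
Put $\vartheta(f)=df-f_qdq-f_ydy-f_tdt$. On $\Sigma$ the form $\omega=du-u_1dx-u_tdt$ equals $-\theta_0/\Phi_1$ in the first row of \eqref{table}, $\vartheta(h)$ in the next four rows, and $\vartheta(h_q)-(h_{qq}/h_q)\vartheta(h)$ in the last two. Thus
\begin{equation}\label{omega}
\omega=\omega_0\theta_0+\dots+\omega_{r-1}\theta_{r-1},\qquad\omega_{r-1}\ne0 .
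\end{equation}
Since $Dy\ne0$, the Lie derivatives along $D$ and $D_t$ raise the highest index of $\theta$ by 2 and 3 respectively. The forms $dx,dt,\theta_j$ are a coframe on $\Sigma$. It follows that the differentials of the invariants $x,t,u_i,u_{it}$, together with the $r$ forms $\theta_0,\dots,\theta_{r-2},\theta_r$, are also a coframe. Generic orbits of $\g$ have dimension $r$. Therefore $x,t,u_i,u_{it}$ are independent, and every invariant is a function of them.

System \eqref{lax} has a formal solution
\[
\Psi=(1+w_1z^{-1}+\cdots)e^{\xi},\qquad \xi=zq+z^2y+z^3t .
\]
Indeed, the first equation is solved by successive integrations in $q$. The defect $(\p_t-L_3)\Psi$ also solves the first equation, so its leading coefficient does not depend on $q$. It has degree $1-k$ with $k\ge1$. Adding to $\Psi$ a solution $(c(y,t)z^{-k}+\cdots)e^\xi$ of the first equation changes that coefficient by $-\frac32c_y$. So the defect can be removed term by term. In the KdV case we take the usual wave function, whose coefficients $w_i$ do not depend on $y$. For $U=V=0$ we take $\Psi=e^\xi$.

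The substitution $\theta_j\mapsto\p_q^j\Psi$ commutes with $D$ and $D_t$, and $\LL\omega=0$. Hence $\psi=\sum\omega_j\p_q^j\Psi$ satisfies $\LL\psi=0$. For $\chi\in\g$ we have $\chi y=c_0$, $\chi q=c_1$ and $\mathrm{Lie}_\chi\theta_j=-c_2\theta_j$ with constants $c_i$. The invariance of $\omega$ gives
\[
\chi\psi=(c_0z^2+c_1z+c_2)\psi .
\]
So the coefficients of $D\psi/\psi$ and $D_t\psi/\psi$ are invariants, and the equation is formally integrable by Proposition \ref{wkb}. A combination of canonical laws is trivial iff the same combination of the coefficients of $\log\psi$ is invariant. The last formula therefore shows that the types are as stated.

For a linear equation all $\rho_k,\sigma_k$ are found as functions of $x,t$. It is formally integrable of type $\varnothing$. In view of Lemma \ref{inv}, only the completeness of the list remains to be proved.

\begin{remarknn}
If $U_y=V_y=0$, then $\sum_j\omega_j\p_y^k\Phi_j$, $k\ge1$, are invariant solutions of $\LL G=0$. In particular, all equations \eqref{E3} have local symmetries of arbitrarily high order.
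\end{remarknn}

\section{Completeness of the list}\label{s4}

Let \eqref{eq} have a formal solution $\psi$ normalized by \eqref{norm}. We regard $\psi$ as a symmetry depending on $z$ and prove that these symmetries commute. After finitely many potentials are adjoined, they define a linear structure, which turns out to be \eqref{lax}.

For $j=0,2,3,\dots$ put $\p^{(j)}=D^i$ if $j=2i$, and $\p^{(j)}=D^iD_t$ if $j=2i+3$. We call $j$ the weight of the variable $v_j=\p^{(j)}u$. For $f\in\F$ let $f'(A)=\sum_jf_{v_j}\p^{(j)}A$, and let $f''$, $f'''$ be the higher Fr\'echet derivatives. The formula $Xf=f'(\psi)$ defines a derivation $X:\F\to\F((z^{-1}))\psi$. It commutes with $D$ and $D_t$, and $Xv_j$ has degree $j$. Note that $D$ is invertible on $\F((z^{-1}))\psi$.

\subsection{Commutativity}\label{s41}
Take parameters $z_1,z_2,z_3$ and the corresponding copies $\psi_i,P_i,X_i$. We work with iterated Laurent series, expanded for $z_1\gg z_2\gg z_3\gg1$. For $i<j$ let $X_j$ act on series in $z_i$ coefficientwise, and put
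\[
X_j\psi_i=B_{ij}:=\psi_i\,D^{-1}(X_jP_i).
\]
Since $D_tP=DQ$, the extended $X_j$ still commutes with $D$ and $D_t$. We call a series $\beta(z_1,z_2)\psi_1\psi_2$ \emph{regular} if $\beta$ is symmetric and its degree in each variable is bounded above.

\begin{lemma}\label{comm}
The series $B_{12}$ is regular.
\end{lemma}

\begin{proof}
\emph{Step 1: rationality.} Let $C=X_3B_{12}$. Applying $X_2$ and then $X_3$ to $\LL\psi_1=0$, we get
\begin{align*}
\LL B_{12}&=F''(\psi_1,\psi_2),\\
\LL C&=F'''(\psi_1,\psi_2,\psi_3)+F''(B_{12},\psi_3)+F''(B_{13},\psi_2)+F''(\psi_1,B_{23}).
\end{align*}
Let $p=2$ or $3$. Denote by $\mathcal S$ the ring of power series over $\F$ in $z_2/z_1,\dots,z_p/z_{p-1},1/z_p$, with monomials inverted. Consider the action of $\LL$ on the coefficient of $\psi_1\cdots\psi_p$. The terms in which all derivatives fall on $\psi_1$ cancel. The others have degree at most 4 in $z_1$, at most 6 in $(z_1,z_2)$, and at most 6 in all variables together. The part of total degree 6 is multiplication by $(\sum z_i^3)^2-(\sum z_i^2)^3$. For $p=3$ we denote this polynomial by $\Delta$. For $p=2$ it equals $-z_1^2z_2^2\Delta_{12}$, where
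\[
\Delta_{ij}=3z_i^2-2z_iz_j+3z_j^2 .
\]
Thus $\LL$ acts as $-3z_1^4z_2^2(1+\cdots)$, where the dots have positive order in the generators of $\mathcal S$. It is bijective on $\mathcal S$ and injective on all iterated Laurent series.

Consequently $\beta=B_{12}/(\psi_1\psi_2)$ and $C/(\psi_1\psi_2\psi_3)$ belong to $\mathcal S$. Their homogeneous components are found in decreasing order of total degree, by division by $z_1^2z_2^2\Delta_{12}$ or by $\Delta$. So the components $\beta_d$ of $\beta$ are symmetric rational functions whose denominators are products of $z_1,z_2,\Delta_{12}$. Likewise, the components $G_d$ of
\[
G=\frac{X_3X_2P_1}{\psi_2\psi_3}=\frac1{\psi_2\psi_3}\,D\Big(\frac C{\psi_1}-\frac{B_{12}B_{13}}{\psi_1^2}\Big)
\]
are rational, and their denominators are products of the $z_i$, the $\Delta_{ij}$ and $\Delta$.

\emph{Step 2: $\Delta$ does not occur in the denominator of $G_d$.} First we show that $\Delta$ is absolutely irreducible. The conic $\sum z_i^2=0$ and the cubic $\sum z_i^3=0$ meet in six distinct points, namely the permutations of the roots of $T^3-T^2+\frac12T-\frac16$. These intersections are therefore transversal, and the six points are ordinary cusps of $\Delta=0$. A component of degree $d$ meets the conic only at these cusps, each time with multiplicity 2. So it has $d$ cusps, which is impossible for an irreducible curve of degree $d\le3$. A reducible sextic would have such a component.

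Let $\mathcal O$ be the ring of rational functions of $z_2,z_3$ over $\F$ that have no pole along $\pi=z_2-\sqrt{-1}\,z_3=0$. Since $\rho_k\in\F$, we have
\begin{equation}\label{loc}
X_3X_2\rho_k=\rho_k''(\psi_2,\psi_3)+\rho_k'(B_{23}).
\end{equation}
Hence all coefficients of the expansion of $G_d$ in $z_1^{-1}$ lie in $\mathcal O$. Suppose $\Delta$ occurs in its denominator. Multiplying by a polynomial, we get a fraction $R/\Delta$ with the same property and with $R$ prime to $\Delta$. There is an identity $A_1R+A_2\Delta=\pi^e$ in $\mathcal O[z_1]$, so $\pi^e/\Delta$ has this property too. But
\[
\Delta=-3(z_2^2+z_3^2)z_1^4+2(z_2^3+z_3^3)z_1^3+\cdots,
\]
so the coefficient of $z_1^{-4-k}$ in $1/\Delta$ has a pole of order exactly $k+1$ along $\pi=0$. This is a contradiction.

\emph{Step 3: every $\beta_d$ is a Laurent polynomial.} Otherwise let $c$ be the largest degree for which this fails. Then $\Delta_{12}\beta_c$ is a Laurent polynomial which does not vanish at $(z_1,z_2)=(\varepsilon,1)$, for some root $\varepsilon$ of $3\varepsilon^2-2\varepsilon+3=0$. Both roots have modulus 1.

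We have $X_2P_1/\psi_2=(D+P_2)\beta$. Its components of degree greater than $c+2$ are Laurent polynomials, and the component of degree $c+2$ differs from $\rho_0z_2^2\beta_c$ by a Laurent polynomial. Hence for all large $k$
\[
X_2\rho_k=(A_kz_2^{k+c}+\cdots)\psi_2,\qquad 3A_{k+1}-2A_k+3A_{k-1}=0,
\]
and infinitely many $A_k$ are nonzero. In particular $\rho_k$ depends only on variables of weight at most $k+c$.

Write $G_{2c+2}=\sum_kg_k(z_2,z_3)z_1^{2-k}$ and $k+c=2i+3\delta$ with $\delta\in\{0,1\}$. By \eqref{loc}, for large $k$
\[
g_k=A_k(z_2^2+z_3^2)^i(z_2^3+z_3^3)^\delta\,\beta_c(z_2,z_3)+\text{a Laurent polynomial}.
\]
Since $(1+\varepsilon^2)^3=(1+\varepsilon^3)^2$, there is a number $\tau$ with $\tau^2=1+\varepsilon^2=\frac23\varepsilon$ and $\tau^3=1+\varepsilon^3$. The value $\hat g_k$ of $\Delta_{23}g_k$ at $(\varepsilon,1)$ is $A_k\tau^k$ times a nonzero factor independent of $k$. So for large $k$ the sequence $\hat g_k$ satisfies a linear recurrence whose characteristic roots have modulus $|\tau|=\sqrt{2/3}$.

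By Step 2, the product of $G_{2c+2}$ and a power of $\Delta_{12}\Delta_{13}$ contains only finitely many powers of $z_1$. So for large $k$ the same sequence satisfies a recurrence whose characteristic roots have modulus 1. The two characteristic polynomials are coprime. Hence $A_k=0$ for all large $k$, a contradiction.

Thus $\beta$ is a sum of symmetric Laurent polynomials. Its degree in $z_1$ is at most 2 by definition, and by symmetry the same holds for $z_2$.
\end{proof}

\subsection{Finiteness of the set of canonical laws}
Let $W$ be the span of the $Xv_j$ over $\F$. It is stable under $D$ and $D_t$, and the degrees of its elements are $0,2,3,\dots$. The criterion by variational derivatives gives
\begin{equation}\label{triv}
\rho\in\ImD\quad\Longleftrightarrow\quad D^{-1}X\rho\in W .
\end{equation}
The next lemma reflects the known link between large families of conservation laws and linearizability \cite{ABW}.

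\begin{lemma}\label{fin}
The densities $\rho_k$ span a finite-dimensional space over $\C$ modulo $\ImD$.
\end{lemma}

\begin{proof}
For a conserved density $\rho$, the function $\gamma=\delta\rho/\delta u_t$ satisfies
\[
\LL^+\gamma=0,\qquad \delta\rho/\delta u=-D_t\gamma+D(\vv_1\gamma)-\vv_0\gamma,
\]
where $^+$ denotes the formal adjoint. So if the lemma fails, the kernel $\Gamma$ of $\LL^+$ in $\F$ is infinite-dimensional.

In that case every operator in $\F[D,D_t]$ annihilating $\Gamma$ is a left multiple of $\LL^+$. Indeed, suppose its remainder modulo $\LL^+$ is nonzero, of weight $j$. The left ideal generated by the two operators then contains remainders of all weights $\ge j+2$. It has finite codimension over $\F$, so its solutions form a finite-dimensional space.

For $\gamma\in\Gamma$ we have $X\gamma\in W$ and $\LL^+X\gamma=-X(\LL^+)\gamma$, where $X$ is applied to the coefficients of $\LL^+$. On $\F((z^{-1}))\psi$ the operator $\LL^+$ acts as $2z^6$ plus terms of lower degree. Comparing coefficients from the top, we find $X\gamma=K(\gamma)$ for a differential operator $K$ with coefficients in $W$ that does not depend on $\gamma$.

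Then $\LL^+K+X(\LL^+)$ annihilates $\Gamma$. So it equals $\bar K\LL^+$, where $\bar K$ also has coefficients in $W$. The adjoint identity is $K^+\LL+X(\LL)=\LL\bar K^+$. Put $z=z_2$ and apply it to $\psi_1$. Since $X_2(\LL)\psi_1=-\LL B_{12}$, the injectivity of $\LL$ gives $B_{12}=-\bar K^+\psi_1$. Hence $D^{-1}X\rho_k\in W$ for all $k$. By \eqref{triv} all $\rho_k$ are trivial, a contradiction.
\end{proof}

\subsection{Potentials}
Let $I$ be the set of all $k\ge0$ such that $\rho_k$ is independent of the preceding densities modulo $\ImD$. By Lemma \ref{fin}, $r=|I|$ is finite. Adjoin new variables $\phi_k$, $k\in I$, with $D\phi_k=\rho_k$ and $D_t\phi_k=\sigma_k$, and denote the enlarged field of functions by $\tF$. Every other canonical law has a potential $\phi_k$ which is a $\C$-linear combination of the earlier new variables plus an element of $\F$. Put $y=\phi_0$ and $q=\phi_1$. We may now take
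\[
\psi=e^\xi\exp(\phi_2+\phi_3z^{-1}+\cdots),\qquad\xi=zq+z^2y+z^3t .
\]
Extend $X$ by $X\phi_k=D^{-1}X\rho_k$; this agrees with the definition of $B_{12}$. The fields $\chi_k=\p/\p\phi_k$, $k\in I$, commute with $D$, $D_t$ and with each other. Moreover,
\begin{equation}\label{chi}
\chi_k\psi=\lambda_k\psi,\qquad[\chi_k,X]=\lambda_kX,\qquad\lambda_k=z^{2-k}+\cdots\in\C((z^{-1})).
\end{equation}

From now on spans are taken over $\tF$. A \emph{contact form} is a 1-form vanishing on $D$ and $D_t$. Let $N$ be the space of all series $\theta(X)$, where $\theta$ is a contact form. It is spanned by $W$ and the $X\phi_k$. Vector fields act on these series through the coefficients and through $\xi$.

\begin{lemma}\label{flat}\hspace{1sp}
\begin{enumerate}
\item The map $\theta\mapsto\theta(X)$ is injective on contact forms. Hence $\dim N/W=r$, and $W$ corresponds to the forms that vanish on all $\chi_k$.
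\item $X_2X_1f$ is regular for every coordinate $f$. In particular $[X_1,X_2]=0$.
\item $N$ is stable under all vector fields and under multiplication by the $\lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a nontrivial combination $\sum_{k\in I}c_kX\phi_k$ lies in $W$. This is a linear system over $\F$, so we may take $c_k\in\F$. Choose a shortest such relation with one coefficient equal to 1. Since $D$ and $D_t$ map $X\phi_k$ into $W$, all $c_k$ are constant. By \eqref{triv}, $\sum c_k\rho_k\in\ImD$, contrary to the choice of $I$.

(2) For $f\in\F$ this follows from Lemma \ref{comm}, because $X_2X_1f=f''(\psi_1,\psi_2)+f'(B_{12})$. Let $X_2X_1\phi_k=G\psi_1\psi_2$. Its images under $D$ and $D_t$ are regular. The operator $D$ acts as $\rho_0z_1^2(1+\cdots)$, so $G\in\mathcal S$ as in Step 1 above. By descending induction on $d$, both $(z_1^2+z_2^2)G_d$ and $(z_1^3+z_2^3)G_d$ are symmetric Laurent polynomials. The two factors are coprime, so the same is true of $G_d$.

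(3) Expand $X_2X_1f$ in powers of $z_1$. The coefficients lie in $N(z_2)$ and have bounded degree, so they lie in a finite-dimensional subspace. Thus $X_2X_1f=\sum_iG_i(z_1)\,\eta_i(X_2)$ with finitely many independent contact forms $\eta_i$. By symmetry, the coefficients of the expansion in $z_2$ lie in $N(z_1)$. Hence $G_i\in N$. If $Zx=Zt=0$, then part (1) gives $Z(Xf)=\sum\eta_i(Z)G_i\in N$. The fields $D$ and $D_t$ obviously preserve $N$. Finally, by \eqref{chi},
\begin{equation}\label{lie}
(\mathrm{Lie}_{\chi_k}\theta)(X)=(\chi_k-\lambda_k)\,\theta(X)
\end{equation}
for every contact form $\theta$, and therefore $\lambda_kN\subset N$.
\end{proof}

The degrees $d_0<d_1<\cdots$ occurring in $N$ are bounded below. Hence $\deg\lambda_k\ge0$, so that $I\subset\{0,1,2\}$ is the type of the equation. The set of degrees is stable under adding 2 and 3, so it contains all integers $\ge d_1$.

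Consider the reduced echelon basis of $N$. A field $Z$ with $Zq=Zy=Zt=0$ maps each basis element to an element of $N$ that contains none of the powers $z^{d_i}$, that is, to zero. So $N$ has a basis $\Psi_j=(z^{d_j}+\cdots)e^\xi$ depending only on $q,y,t$. For any such basis $d\Psi_j=\sum_i\Gamma_{ji}\Psi_i$, where the $\Gamma_{ji}$ are 1-forms in $q,y,t$. Define contact forms $\theta_j$ by $\theta_j(X)=\Psi_j$. Then
\begin{equation}\label{str}
d\theta_j=\sum_i\Gamma_{ji}\wedge\theta_i .
\end{equation}
Indeed, the fields $D,D_t,X_1,X_2$ commute, so both sides take the same value on each pair of them. By Lemma \ref{flat}(1) these values determine a 2-form.

We shall use the following standard fact twice. Suppose that $d\bar u-\bar u_1d\bar x-\bar u_tdt$ is a nonzero multiple of $\omega=du-u_1dx-u_tdt$. Computing $\omega\wedge(d\omega)^2$, we see that $\bar x,t,\bar u,\bar u_1,\bar u_t$ are independent functions of $x,t,u,u_1,u_t$. So they define a contact transformation.

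Since $Dy=\rho_0\ne0$, we have $dy\wedge dt\ne0$. There are two cases.

\subsection{The case $dq\wedge dy\wedge dt=0$}
Here $q$ is a function of $y,t$. By \eqref{str} there are functions $\Phi_j$ with $\theta_j\equiv d\Phi_j$ modulo $dy,dt$, and $y,t,\Phi_0,\Phi_1,\dots$ are independent. By Cartan's formula, \eqref{lie} and \eqref{str}, the differential of $\theta_j(\chi_k)$ agrees modulo $dy,dt$ with the contact form corresponding to $-\lambda_k\Psi_j$. Therefore
\[
\theta_j(\chi_k)=-\Phi_i+\big(\text{a function of }y,t,\Phi_0,\dots,\Phi_{i-1}\big),\qquad d_i=d_j+2-k .
\]
Suppose $r\ge1$. In the matrix $(\theta_j(\chi_k))$, $0\le j<r$, $k\in I$, the highest $\Phi_i$ occurs in one corner entry only. By induction on the size, the determinant is nonzero. By Lemma \ref{flat}(1) the degrees of $W$ are then $d_r,d_{r+1},\dots$. These are consecutive integers, whereas the degrees of $W$ are $0,2,3,\dots$. Hence $r=0$ and $N=W$.

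Now $\theta_0$ is a multiple of $\omega$, so $\bar x=y$, $\bar u=\Phi_0$ is a contact transformation. The series $\p_t^2\Psi_0$ has degree 6. It is therefore a combination of $\p_y^i\Psi_0$, $i\le3$, and $\p_y^i\p_t\Psi_0$, $i\le1$, with coefficients depending on $y,t$. Write this relation as $\LL_0\Psi_0=0$. The same relation holds between the Lie derivatives of $\theta_0$ along the total derivatives with respect to $\bar x,t$. This means that $d(\LL_0\bar u)\equiv0$ modulo $d\bar x,dt$. So $\LL_0\bar u$ is a function of $\bar x,t$, and the transformed equation is linear.

\subsection{The case $dq\wedge dy\wedge dt\ne0$}

\subsubsection{The Lax pair}
Now $N$ is stable under $\p_q$, $\p_y$ and $\p_t$. We can take $\Psi_j=\p_q^j\Psi$, where $\Psi=z^{d_0}(1+w_1z^{-1}+\cdots)e^\xi$. Comparing the degrees of $N$ and $W$, we get $d_0=1-r$ and $r\ge1$. Expanding $\Psi_y$ and $\Psi_t$ in the basis, we see that $\Psi$ satisfies \eqref{lax} with $U=-2\p_qw_1$ and some $V$. No nonzero differential operator in $\p_q$ annihilates $\Psi$, so \eqref{KP} holds. Equations \eqref{str} become
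\begin{equation}\label{str2}
d\theta_j=dq\wedge\theta_{j+1}+dy\wedge\theta_j^y+dt\wedge\theta_j^t .
\end{equation}
Here $\theta_j^y$ and $\theta_j^t$ are obtained from $\p_q^j(L_2\Phi)$ and $\p_q^j(L_3\Phi)$ by replacing each $\Phi_i$ with $\theta_i$.

\begin{lemma}
There are functions $\Phi_j\in\tF$ for which the $\theta_j$ have the form \eqref{theta}.
\end{lemma}

\begin{proof}
By \eqref{str2}, $\theta_0\equiv d\Phi_0$ modulo $dq,dy,dt$ for some $\Phi_0$. Given $\Phi_j$, write $\theta_j=d\Phi_j-\Phi_{j+1}dq-Y_jdy-T_jdt$. Cartan's lemma gives $\theta_{j+1}\equiv d\Phi_{j+1}$, $\theta_j^y\equiv dY_j$ and $\theta_j^t\equiv dT_j$. So the right-hand side of \eqref{theta} equals $\theta_j+\alpha_jdy+\beta_jdt$, where $\alpha_j,\beta_j$ depend on $q,y,t$. The forms $\alpha_jdy+\beta_jdt$ also satisfy \eqref{str2}, which gives
\[
\alpha_j=\p_q^j\alpha_0,\qquad\beta_j=\p_q^j\beta_0,\qquad(\p_y-L_2)\beta_0=(\p_t-L_3)\alpha_0 .
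\]
It suffices to solve $(\p_y-L_2)\varphi=\alpha_0$, $(\p_t-L_3)\varphi=\beta_0$ and to replace $\Phi_j$ by $\Phi_j-\p_q^j\varphi$.

By the Cauchy--Kovalevskaya theorem, the first equation has a solution with arbitrary data $\varphi=f_0$, $\varphi_q=f_1$ on $q=q_0$. The defect of the second equation lies in the kernel of $\p_y-L_2$, so it vanishes if its Cauchy data do. This condition has the form
\[
\p_yf_1=\p_tf_0+\cdots,\qquad\p_y^2f_0=\p_tf_1+\cdots,
\]
where the dots are affine in $f_0,f_1,\p_yf_0$. It is a Cauchy--Kovalevskaya system with respect to $y$, hence solvable.
\end{proof}

\subsubsection{The symmetry algebra}
Let $\g$ be the span of the $\chi_k$ over $\C$, and let $\chi\in\g$ correspond to $\lambda=c_0z^2+c_1z+c_2+\cdots$. Then $\chi y=c_0$ and $\chi q=c_1$. The element $(\chi-\lambda)\Psi$ of $N$ has degree at most $d_0$, and it equals $-c_2\Psi$. Thus
\[
(c_0\p_y+c_1\p_q+c_2)\Psi=\lambda\Psi .
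\]
Since $\lambda\Psi$ solves \eqref{lax}, the field $c_0\p_y+c_1\p_q$ annihilates $U$ and $V$. By \eqref{lie}, $\mathrm{Lie}_\chi\theta_j=-c_2\theta_j$. Substituting \eqref{theta}, we get $\chi\Phi_j+c_2\Phi_j=\p_q^j\varphi$ for a solution $\varphi(q,y,t)$ of \eqref{lax}. So $\chi$ acts as the point symmetry
\[
c_0\p_y+c_1\p_q+(\varphi-c_2\Phi)\p_\Phi ,
\]
and $(c_0,c_1,c_2)\ne0$ for $\chi\ne0$ because $\deg\lambda\ge0$.

We bring $(U,V,\g)$ to one of the rows of \eqref{table}. The form of \eqref{lax} is preserved by adding a solution to $\Phi$ and by the transformations
\begin{align}
\Phi&=e^{cq+c^2y+c^3t}\tilde\Phi,&\tilde q&=q+2cy+3c^2t,&\tilde y&=y+3ct,\label{T1}\\
\Phi&=e^{\mu(t)y+\mu_0(t)}\tilde\Phi,&\tilde q&=q+\tfrac32\textstyle\int\mu\,dt,&\tilde y&=y.\label{T2}
\end{align}
Transformation \eqref{T1} replaces $z$ by $z+c$ in $c_0z^2+c_1z+c_2$. Transformation \eqref{T2} gives $\tilde U=U-\mu$ and $\tilde V=V-\mu'y-\mu_0'$. For constant $\mu$ it adds $c_0\mu$ to $c_2$.

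If $1\in I$, then $U_q=V_q=0$. By \eqref{KP}, $U=U(t)$ and $V=U'(t)y+V_0(t)$, and $U$ is constant if also $0\in I$. We make $U=V=0$ by \eqref{T2}, and $c_2=0$ for $\chi_1$ by \eqref{T1}. If also $0\in I$, we make $c_1=0$ for $\chi_0$ by subtracting a multiple of $\chi_1$.

If $0\in I$ and $1\notin I$, we make $c_1=c_2=0$ for $\chi_0$ by \eqref{T1} and \eqref{T2}. Then $U_y=V_y=V_q=0$, and $V$ is removed by a choice of $\mu_0$.

It remains to normalize the functions $\varphi$. If $2\in I$, adding a solution to $\Phi$ gives $\chi_2=-\Phi\p_\Phi$. The other functions $\varphi$ then vanish because $\g$ is abelian.

If $2\notin I$ and $1\in I$, we get $\chi_1=\p_q$ by subtracting from $\Phi$ a potential of the closed form $\varphi\,dq+\varphi_qdy+\varphi_{qq}dt$. When $0\in I$ as well, commutativity forces the function $\varphi$ of $\chi_0$ to be independent of $q$, and hence constant. So $\chi_0=\p_y+g(\Phi)\p_\Phi$ with $g''=0$.

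If $I=\{0\}$, we get $\chi_0=\p_y$ by subtracting from $\Phi$ a solution of the compatible Frobenius system
\[
f_y=\varphi,\qquad f_{qq}=\varphi-Uf,\qquad f_t=\varphi_q+\tfrac12Uf_q-\tfrac14U_qf .
\]

\subsubsection{End of the proof of Theorem \ref{main}}
The functions $q,y,t,\Phi_j$ define a map to $J$, and its image lies in $\Sigma$. Otherwise, as in the previous case, the degrees of $W$ would be consecutive integers. For every $p$, the span of the $p+4$ forms $dq,dy,dt,d\Phi_0,\dots,d\Phi_p$ contains the $p+3$ independent forms $dy,dt,\theta_0,\dots,\theta_p$. So the image is open in $\Sigma$ at every finite jet level.

The polynomial defining $\Sigma$ is irreducible. Indeed, it is linear in the highest $\Phi_j$, with coefficient $1$, $\Phi$, $\Phi_1$ or $\Phi\Phi_2-\Phi_1^2$ up to sign, and this coefficient is prime to the remaining part. After shrinking the domain we are therefore at a generic point of $\Sigma$, where Section \ref{s3} applies.

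Denote the pull-backs of the functions $x,u,u_1,u_t$ of Section \ref{s3} by $\bar x,\bar u,\bar u_1,\bar u_t$. They are annihilated by the $\chi_k$. So the contact form $\bar\omega=d\bar u-\bar u_1d\bar x-\bar u_tdt$ corresponds to an element of $W$. By \eqref{omega} this element has degree $d_0+r-1=0$. Hence $\bar\omega$ is a nonzero multiple of $\omega$, and we obtain a contact transformation. By Proposition \ref{lin} it takes \eqref{eq} to the equation of type $I$ in the list. \qed

\end{document}
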